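\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\cA}{\mathcal{A}}

\title{Ribbon concordance and nearly fibered successors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot which is ribbon concordant to a fibered knot is itself fibered. Baldwin and Sivek asked whether, more generally, the guts of a knot are no more complicated than those of any knot above it. We answer this in the negative by showing that every knot is ribbon concordant to a hyperbolic knot whose guts are solid tori. In particular, every knot of tunnel number one is ribbon concordant to a hyperbolic nearly fibered knot. We also show that hyperbolic nearly fibered knots of genus eight, all with the same guts, have predecessors whose top knot Floer groups have arbitrarily large dimension, and predecessors whose guts have arbitrarily large volume.
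\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For knots $J$ and $K$ in $S^3$, we write $J\leq K$ if there is a \emph{ribbon concordance} from $J$ to $K$. Equivalently, $K$ is obtained from the split union of $J$ and an unlink by fusing the components together with bands. We then call $J$ a \emph{predecessor} of $K$, and $K$ a \emph{successor} of $J$. This relation is due to Gordon \cite{Gor}, and Agol proved that it is a partial order \cite{Ago}. A predecessor is expected to be the simpler of the two knots, and this is borne out by the Alexander polynomial \cite{Gil}, and by knot Floer homology and the genus \cite{Zem}.

The picture is clearest for fibered knots. Predecessors of fibered knots are fibered, by work of Silver and Kochloukova \cite{Sil,Koc,Miy}, and they have no larger dilatation or simplicial volume, by work of Agol and Ren \cite{AR}. Baldwin and Sivek proved that a knot has finitely many hyperbolic fibered predecessors \cite{BS2}, and with Hanselman they removed the word \emph{hyperbolic} \cite{BHS}.

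The failure of a knot to be fibered is recorded by its \emph{guts} \cite{AZ}. To define them, cut the exterior along a maximal family of disjoint, pairwise non-parallel Seifert surfaces of minimal genus, decompose the resulting sutured manifolds as far as possible along essential product disks and annuli, and discard the components that are products. The guts are empty exactly when the knot is fibered. A numerical counterpart is the dimension of the top knot Floer group $\HFK(K,g(K))$, which is $1$ exactly for fibered knots; a knot is \emph{nearly fibered} if this dimension is $2$ \cite{BS1}. As a step toward treating nonfibered predecessors, Baldwin and Sivek asked for a quantitative form of the theorem of Silver and Kochloukova:

\begin{question}[{\cite[Question 3.1]{BS2}}]\label{ques:guts}
If $J\leq K$, is the complexity of the guts of $J$ bounded by that of the guts of $K$?
\end{question}

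The question deliberately leaves the measure of complexity open. We show that every knot, however complicated its guts, has a successor whose guts are solid tori.

Let $T$ denote the solid torus with four longitudinal sutures. Say that a Seifert surface $\Sigma_0$ \emph{has $h$ handles} if its complementary sutured manifold is obtained from $\Sigma_0\times I$ by attaching $h$ $1$-handles and then $h$ $2$-handles. The least such $h$ among all Seifert surfaces for $J$ is the \emph{handle number} $h(J)$, which is half the Morse--Novikov number \cite{God,PRW}. Our main theorem is the following:

\begin{theorem}\label{thm:main}
Suppose that $J\subset S^3$ bounds a Seifert surface of genus $g$ with $h\geq 1$ handles. Then there is a hyperbolic knot $K$ of genus $g+5h+2$, with $J\leq K$, whose guts consist of $h$ copies of $T$ and which satisfies
\[ \dim\HFK(K,g(K))=2^h. \]
\end{theorem}

Every Seifert surface has $h$ handles for some $h\geq 1$, so this applies to all knots. Pajitnov proved that the handle number is at most the tunnel number \cite{Paj}, and so we have:

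\begin{corollary}\label{cor:tunnel}
Every knot of tunnel number one, and in particular every two-bridge knot, is ribbon concordant to a hyperbolic nearly fibered knot.
\end{corollary}

Thus the theorem of Silver and Kochloukova has no analogue even for nearly fibered knots. The genus formula in Theorem \ref{thm:main} shows that it does not help to know the genus of $K$ as well:

\begin{theorem}\label{thm:unbounded}
For every $n\geq 2$ there are hyperbolic nearly fibered knots $K_1$ and $K_2$ of genus $8$, both with guts $T$, and genus one knots $J_1\leq K_1$ and $J_2\leq K_2$, such that
\begin{enumerate}
\item $J_1$ is hyperbolic and $\dim\HFK(J_1,1)=n$; and
\item the guts of $J_2$ are the exterior of a hyperbolic knot of volume greater than $n$.
\end{enumerate}
\end{theorem}

Finally, the number of solid tori in Theorem \ref{thm:main} cannot be reduced in general:

\begin{proposition}\label{prop:sharp}
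The connected sum of $h$ copies of $5_2$ has handle number $h$, and none of its successors has guts consisting of fewer than $h$ copies of $T$.
\end{proposition}

The proof of Theorem \ref{thm:main} starts from the compressible Seifert surface that lies between the $1$-handles and the $2$-handles. Its complement has no interesting topology: it is a product with $1$-handles attached on both sides. We thread an unlink through these handles and tie each component into a fibered ribbon knot. This produces a successor of $J$. It also destroys the compressing disks, leaving a single copy of $T$ for each pair of handles. We then make the successor hyperbolic, without changing the complement of the surface, by dragging a ribbon band around a complicated loop on it.

\begin{remark}
Li and Ye showed that a nearly fibered knot has one of three possible guts, of which $T$ is one, and gave examples realizing them \cite{LY}. Baker and Manjarrez-Guti\'errez studied the relation between guts and handle numbers \cite{BM}. Silver and Whitten proved that every knot has a hyperbolic successor \cite{SW}, without control on its guts. Our band-dragging step is a variation on the twisting construction of Stallings \cite{Sta}.
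\end{remark}

\subsection{Organization}
The proofs occupy \S\ref{sec:proofs}. In \S\ref{sec:discussion} we describe what these results leave undecided.

\section{Proofs}\label{sec:proofs}

We use the following conventions:
\begin{itemize}
\item Floer homology is taken over $\Z/2$.
\item $E_K$ is the exterior of $K$, and $S^3(F)$ is the sutured manifold obtained by cutting it along a Seifert surface $F$. Sutures are regarded as annuli.
\item $C$ is the pretzel knot $P(3,-3,2)=8_{20}$. It is ribbon, hyperbolic, and fibered, and its fiber $F_C$ has genus two.
\end{itemize}
We first study the sutured manifolds that our construction will produce.

\begin{definition}\label{def:type}
A sutured manifold has \emph{type $h$} if it is obtained from copies $T_1,\dots,T_h$ of $T$ and a product $B\times I$ by gluing the sutures of the $T_i$ to components of $\partial B\times I$, where $B=B_0\sqcup B_1\sqcup\dots\sqcup B_h$ and
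\begin{itemize}
\item for $i\geq 1$, the surface $B_i$ has genus two and one boundary component, and $B_i\times I$ is glued to one suture of $T_i$;
\item $B_0$ is connected and has $3h+1$ boundary components, and $B_0\times I$ is glued to the other three sutures of every $T_i$.
\end{itemize}
We write $\cA$ for the union of the $4h$ gluing annuli.
\end{definition}

\begin{lemma}\label{lem:sfh}
If $X$ has type $h$, then $\dim\SFH(X)=2^h$.
\end{lemma}

\begin{proof}
The manifold $T_i$ has a sutured Heegaard diagram $(P_i,\alpha_i,\beta_i)$ in which $P_i$ is a four-holed sphere, the two curves meet in two points, and each of the four regions contains one component of $\partial P_i$. Gluing these diagrams to $B$ gives a diagram for $X$ with $2^h$ generators.

One region of this diagram contains $B_0$, and it meets the boundary of the Heegaard surface. The other $h$ regions contain $B_1,\dots,B_h$, and each is a genus two surface whose boundary is a bigon. There are no nonzero periodic domains, so the diagram is admissible. A nonzero, nonnegative domain joining two generators is a sum of $k\geq 1$ distinct such regions. Each region has Euler measure $-\frac72$ and total corner multiplicity $\frac12$, so the domain has Maslov index $-3k$ by Lipshitz's formula \cite{Lip}. The differential therefore vanishes.
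\end{proof}

\begin{lemma}\label{lem:guts}
Suppose that $K$ has a Seifert surface $F$ such that $S^3(F)$ has type $h\geq 1$. Then $g(K)=g(F)$, the group $\HFK(K,g(K))$ has dimension $2^h$, and the guts of $K$ consist of $h$ copies of $T$.
\end{lemma}

\begin{proof}
Juh\'asz proved that $\SFH(S^3(F))\cong\HFK(K,g(F))$ \cite[Theorem 1.5]{Juh1}. This group has dimension $2^h$ by Lemma \ref{lem:sfh}. Since it is nonzero, $F$ has minimal genus.

For $0\leq j\leq h$, define a surface $F_j\subset S^3(F)$ as follows. In $B\times I$ it is the level $B\times\{\frac{j+1}{h+2}\}$. In $T_i$ it is a pair of annuli, parallel to $R_+(T_i)$ if $i\leq j$ and to $R_-(T_i)$ if $i>j$. These are disjoint Seifert surfaces of genus $g(F)$, and $F_0$ and $F_h$ are parallel to $F$. The region between $F_{j-1}$ and $F_j$ has type $1$, and a union of $k$ consecutive regions has type $k$. None of these is a product, by Lemma \ref{lem:sfh}, so $F_1,\dots,F_h$ are pairwise non-parallel in $E_K$.

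A knot whose top knot Floer group has dimension less than $2^{h+1}$ has at most $h$ disjoint, pairwise non-parallel Seifert surfaces of minimal genus \cite[Theorem 2.3]{Juh2}. Our family is therefore maximal. Each complementary region decomposes along product annuli into a product and one copy of $T$. Finally, $T$ is not a product, it has no essential product disk, and each of its incompressible product annuli is parallel to a suture.
\end{proof}

\begin{lemma}\label{lem:annuli}
Suppose that $X=S^3(F)$ has type $h\geq 1$. Then $X$ contains no incompressible torus. Moreover, let $A\subset X$ be an incompressible annulus with boundary in $R_+\cup R_-$ that is not parallel into $R_+$ or $R_-$. Then:
\begin{enumerate}
\item $\partial A$ can be isotoped in $R_+\cup R_-$ to be disjoint from $\partial\cA$;
\item if some component of $\partial A$ is not isotopic in $R_+\cup R_-$ to a component of $\partial\cA$, then $A$ is isotopic to a vertical annulus in $B\times I$.
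\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $X$ is irreducible, $R_\pm$ is incompressible by Lemma \ref{lem:guts}, and $\cA$ is incompressible because it is $\pi_1$-injective on both sides. Isotope the torus or annulus to meet $\cA$ minimally, so that all circles of intersection are essential in both surfaces.

A torus meeting $\cA$ would meet $B\times I$ in incompressible annuli with boundary in $\partial B\times I$. No component of $B$ is an annulus, so these are parallel into $\partial B\times I$, contrary to minimality. An incompressible torus would thus lie in some $T_i$ or in $B\times I$, which is impossible since these have free fundamental groups.

Now consider $A$. It has no boundary compression along $R_+\cup R_-$, since it is not parallel into $R_\pm$. By minimality, any arcs of $A\cap\cA$ therefore span both $A$ and $\cA$. They cut $A$ into rectangles, one of which lies in some $T_i$. This rectangle is a disk crossing the sutures of $T_i$ only twice, so it is not a meridian disk. Hence it is parallel into a suture, contrary to minimality. So there are no arcs, which proves (1).

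If $A$ meets $\cA$ in a circle, or lies in some $T_i$, then both components of $\partial A$ are isotopic to components of $\partial\cA$. Otherwise $A\subset B\times I$, where it is vertical by \cite{Wal}. This proves (2).
\end{proof}

We turn to the construction. Let $\Sigma_0$ be a Seifert surface for $J$ of genus $g$ with $h$ handles, and let $\Sigma$ be the Seifert surface of genus $g+h$ lying between the $1$-handles and the $2$-handles. Turning the $2$-handles upside down, we can write
\[ E_J=N\cup\big(\Sigma\times[0,1]\big). \]
Here $N$ is obtained from $\Sigma_0\times[-1,1]$ by attaching $1$-handles $H_1^+,\dots,H_h^+$ to $\Sigma_0\times\{1\}$ and $1$-handles $H_1^-,\dots,H_h^-$ to $\Sigma_0\times\{-1\}$, and
\[ R_+(N)=\Sigma\times\{0\},\qquad R_-(N)=\Sigma\times\{1\}. \]
We call $\Sigma\times[0,1]$ the \emph{collar}. For $q\in\partial\Sigma_0=\partial\Sigma$, the arc $q\times[-1,1]$ in $N$ and the arc $q\times[0,1]$ in the collar together form a meridian of $J$.

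Choose distinct points $x_i^0,x_i^1,x_i^2\in\Sigma_0$ for $1\leq i\leq h$. Since $\Sigma_0$ is connected, we may choose the product structure so that the feet of $H_i^+$ are small disks centered at $(x_i^0,1)$ and $(x_i^1,1)$, and the feet of $H_i^-$ are small disks centered at $(x_i^1,-1)$ and $(x_i^2,-1)$. Let $\zeta_i\subset N$ be the arc that goes up $x_i^0\times[-1,1]$, along the core of $H_i^+$, down $x_i^1\times[-1,1]$, along the core of $H_i^-$, and up $x_i^2\times[-1,1]$. It runs from $R_-(N)$ to $R_+(N)$.

\begin{lemma}\label{lem:unlink}
There is an oriented link $L=L_1\cup\dots\cup L_h\subset E_J$, which is an unlink in $S^3$, such that $L$ meets the collar in a positively oriented braid and
\[ L_i\cap N=\zeta_i\sqcup\big(y_i\times[-1,1]\big) \]
for some points $y_i\in\Sigma_0$ away from the feet of the handles.
\end{lemma}

\begin{proof}
Choose disjoint arcs $a_i^j\subset\Sigma_0$ from $x_i^j$ to points $q_i^j\in\partial\Sigma_0$, each meeting the feet only in an initial radial segment. Join the three rectangles $a_i^j\times[-1,1]$ by strips in $H_i^+$ and $H_i^-$, each of the form (radius)$\times$(core). This gives disjoint embedded disks $\Theta_i\subset N$.

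The boundary of $\Theta_i$ is the union of $\zeta_i$ and an arc in $\partial N$. Starting from the end of $\zeta_i$, this arc runs
\begin{itemize}
\item along $R_+(N)$, and down $q_i^2\times[-1,1]$;
\item along $R_-(N)$, and up $q_i^1\times[-1,1]$;
\item along $R_+(N)$, and down $q_i^0\times[-1,1]$;
\item along $R_-(N)$ to the start of $\zeta_i$.
\end{itemize}
Enlarge $\Theta_i$ by adding the meridian disks of $\nu(J)$ at $q_i^0$ and $q_i^2$. The enlarged disks are still disjoint and embedded in $S^3$, so their boundaries form an unlink.

In this unlink, the two downward arcs have been replaced by the arcs $q_i^0\times[0,1]$ and $q_i^2\times[0,1]$ in the collar, traversed from $0$ to $1$. So each component consists of $\zeta_i$, the upward arc $q_i^1\times[-1,1]$, and two paths in the collar along which the $[0,1]$-coordinate is nondecreasing. A small isotopy moves the link into the interior of $E_J$ and makes these paths strictly increasing.
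\end{proof}

\begin{proposition}\label{prop:satellite}
There is a knot $K_0$ with $J\leq K_0$ which bounds a Seifert surface $F_0$ of genus $g+5h$ such that $S^3(F_0)$ has type $h$.
\end{proposition}

\begin{proof}
Replace each solid torus $\nu(L_i)$ with a copy of $E_C$, gluing the meridian and longitude of $L_i$ to the longitude and meridian of $C$. Since $L$ is an unlink, the result is again $S^3$. The image $K_0$ of $J$ is obtained by choosing disjoint disks bounded by the $L_i$, and tying the strands of $J$ through each disk into $0$-framed parallel copies of $C$. Cutting the parallel copies of the ribbon bands of $C$ turns $K_0$ into the split union of $J$ and an unlink, with one new component for each cut. Hence $J\leq K_0$.

The surface $\Sigma$ meets $\nu(L_i)$ in two coherently oriented meridian disks. Replacing them with two fibers of $E_C$ gives a Seifert surface $F_0$ for $K_0$, of genus $(g+h)+4h$. Since $L$ is braided in the collar, the collar becomes a product neighborhood of $F_0$. Thus $S^3(F_0)$ is obtained from $N\setminus\nu(L)$ by gluing a copy of $F_C\times I$ to the annulus around each of the $2h$ arcs of $L\cap N$.

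Choose disjoint disks $D_i^j\subset\Sigma_0$ about the points $x_i^j$, slightly larger than the feet and missing the points $y_i$. The union
\[ Z_i=\big((D_i^0\cup D_i^1\cup D_i^2)\times[-1,1]\big)\cup H_i^+\cup H_i^- \]
is a ball with core arc $\zeta_i$, so $T_i=Z_i\setminus\nu(\zeta_i)$ is a solid torus. It meets the rest of $S^3(F_0)$ in four longitudinal annuli, which are in cyclic order
\[ \partial\nu(\zeta_i),\qquad \partial D_i^0\times[-1,1],\qquad \partial D_i^1\times[-1,1],\qquad \partial D_i^2\times[-1,1]. \]
The four annuli following these in $\partial T_i$ lie in $R_-$, $R_+$, $R_-$, and $R_+$, respectively. So $T_i$ is a copy of $T$.

The first of its sutures is glued to a copy of $F_C\times I$. The other three are glued to $B_0\times[-1,1]$, where $B_0$ is obtained from $\Sigma_0\setminus\bigcup D_i^j$ by replacing a disk about each $y_i$ with $F_C$. This is the description in Definition \ref{def:type}.
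\end{proof}

The knot $K_0$ is a satellite. To remove its essential tori, we use one more feature of $C$.

\begin{lemma}\label{lem:disk}
There is a disk $\Delta\subset S^3$, meeting $C$ transversely in two points, such that:
\begin{enumerate}
\item $c=\partial\Delta$ is an essential, non-peripheral curve in $F_C$;
\item the interior of $\Delta$ meets $F_C$ in a single arc $d$, which joins the two points;
\item the band move on $C$ along $d$, with band transverse to $\Delta$, yields a two-component unlink.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a crossing disk for the third column of $P(3,-3,2)$. The band move in this disk gives $P(3,-3)$, which is the unlink. Its boundary can be isotoped in $E_C$ to lie on $F_C$ with surface framing zero. This is the classical example of a Stallings twist, relating the fibered knots $P(3,-3,2n)$ to the square knot; see \cite{Sta,Gab}.

Since the framing is zero, we can arrange that the interior of the disk meets $F_C$ in one arc and some circles. We remove the circles that do not enclose the arc, using the incompressibility of $F_C$. If any circles remain, we replace the disk by the subdisk bounded by the innermost one. This gives $\Delta$, satisfying (2) and (3).

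The curve $c$ is essential in $F_C$ because twisting along it changes $C$ into the square knot. It is not peripheral because it is unknotted in $S^3$.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
Suppose that $K_0$ bounds a Seifert surface $F_0$ such that $S^3(F_0)$ has type $h\geq 1$. Then there is a hyperbolic knot $K$ with $K_0\leq K$ which bounds a Seifert surface $F$ of genus $g(F_0)+2$ such that $S^3(F)$ has type $h$.
\end{proposition}

\begin{proof}
Choose an embedded arc $b\subset F_C$ from $c$ to $\partial F_C$ that misses $d$ and whose interior misses $c$. One exists: follow any arc from $c$ toward $\partial F_C$, and if it approaches $d$, continue alongside $d$. Let $F$ be the boundary connected sum of $F_0$ and $F_C$, formed at the endpoint of $b$. It is a Seifert surface for $K'=K_0\# C$. After shrinking the two summands slightly we have
\[ F=F_0\cup Q\cup F_C, \]
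where $Q$ is a pair of pants with boundary $\partial F_0\sqcup\partial F_C\sqcup\partial F$.

The manifold $X=S^3(F)$ is the union of $S^3(F_0)$ and $(Q\cup F_C)\times I$, so it has type $h$. Identify both $R_+(X)$ and $R_-(X)$ with $F$. The curves $\partial\cA$ are then essential curves in $F_0$. A vertical annulus in $(Q\cup F_C)\times I$ joins a curve $\delta\subset R_-$ to $\varphi(\delta)\subset R_+$, where $\varphi$ is the identity on $Q$ and the monodromy of $C$ on $F_C$.

Extend $b$ across $Q$ to $F_0$. Let $Y\subset F$ be the union of $F_0$, a band along $b$, and an annular collar of $c$ on the side from which $b$ leaves. Then $c$ is a boundary component of $Y$, and $Y$ misses the interior of $\Delta$. So $\widehat Y=Y\cup\Delta$ is an embedded surface in $S^3$, homeomorphic to $F_0$.

Let $\psi:\widehat Y\to\widehat Y$ be the result of dragging $\Delta$ around a filling loop. It is the identity on $\Delta$, and it is isotopic to the identity of $\widehat Y$ rel boundary. Its restriction to $Y$ is pseudo-Anosov by Kra's theorem \cite{Kra}. We extend this restriction over $F$ by the identity.

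Pick components $\epsilon_+\subset R_+$ and $\epsilon_-\subset R_-$ of $\partial\cA$. These are essential, non-peripheral curves in $Y$. We can therefore fix $n$ so large that
\begin{equation}\label{eq:fill}
\epsilon_+\ \text{ and }\ \psi^{-n}(\epsilon_-)\ \text{ fill } Y.
\end{equation}
Now cut $S^3$ along $\widehat Y$ and reglue by $\psi^n$. The resulting manifold is identified with $S^3$ by a homeomorphism supported in a thin product neighborhood of $\widehat Y$. Let $K$ be the image of $K'$.

The band move along $d$ turns $K'$ into the split union of $K_0$ and an unknot, and this link can be taken to miss the product neighborhood. The regluing thus leaves the link unchanged and only moves the band that reconnects it. Hence $K_0\leq K$.

The exterior $E_K$ is obtained from $X$ by gluing $x\in R_+$ to $\psi^n(x)\in R_-$. So $F$ is a Seifert surface for $K$, and its complement is still $X$. By Lemma \ref{lem:guts}, $K$ is not fibered, and so it is neither trivial nor a torus knot. By Thurston's theorem \cite{Thu}, it remains to show that every incompressible torus $S\subset E_K$ is boundary-parallel.

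Isotope $S$ to meet $F$ minimally. The intersection is nonempty by Lemma \ref{lem:annuli}. It consists of essential curves, which cut $S$ into annuli of the kind considered in that lemma. Let $\delta$ be a component of $S\cap R_+$, so that $\psi^n(\delta)$ is a component of $S\cap R_-$. Lemma \ref{lem:annuli}(1) says that $\delta$ has geometric intersection number zero with both $\epsilon_+$ and $\psi^{-n}(\epsilon_-)$. By \eqref{eq:fill}, it can be isotoped off $Y$.

It follows that $\delta$ is isotopic into $Q\cup F_C$, is fixed by $\psi$, and is not isotopic to a component of $\partial\cA$. By Lemma \ref{lem:annuli}(2), all the annuli making up $S$ are vertical in $(Q\cup F_C)\times I$. The finitely many isotopy classes of the curves $\delta$ are therefore permuted by $\varphi$. Since $C$ is hyperbolic, each $\delta$ is parallel to a component of $\partial Q$.

Neither $\partial F_0$ nor $\partial F_C$ can be isotoped off $Y$. The first is essential and non-peripheral in $Y$. The second separates $F_0$ from $c$, and neither of these can be isotoped to its other side. So every $\delta$ is parallel to $\partial F$, and $S$ is boundary-parallel.
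\end{proof}

We can now deduce the results of \S\ref{sec:intro}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:satellite} and \ref{prop:hyperbolic} give $J\leq K_0\leq K$, where $K$ is hyperbolic and bounds a Seifert surface of genus $g+5h+2$ whose complement has type $h$. Now apply Lemma \ref{lem:guts}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tunnel}]
Such a knot has handle number at most one \cite{Paj}. After adding a cancelling pair of handles if it is fibered, we may apply Theorem \ref{thm:main} with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Let $K'$ be a knot and $m$ an integer such that $m$-surgery on $K'$ is a lens space in which the dual knot is a $(1,1)$-knot. Let $A$ be the annulus with core $K'$ and framing $m$, and let $\Sigma_0$ be the plumbing of $A$ with a Hopf band. Then $\Sigma_0$ is a genus one Seifert surface for an $m$-twisted Whitehead double $J$ of $K'$.

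The sutured manifold $S^3(A)$ is $E_{K'}$ with two sutures of slope $m$. A doubly pointed genus one Heegaard diagram for the dual knot is thus a sutured diagram for $S^3(A)$ with one $\alpha$ curve and one $\beta$ curve. The manifold $S^3(\Sigma_0)$ decomposes along a product disk to give $S^3(A)$ \cite{Gab}, so it has such a diagram as well. In other words, $\Sigma_0$ has one handle. Theorem \ref{thm:main}, with $g=h=1$, provides a hyperbolic nearly fibered successor of $J$ with genus $8$ and guts $T$.

For (1), take $K'$ to be the unknot and $m=n$. Then $J$ is a hyperbolic twist knot whose Alexander polynomial has leading coefficient $\pm n$. It is alternating, so $\dim\HFK(J,1)=n$.

For (2), take $K'$ to be a Berge knot and $m$ its lens space slope; the dual knot is a $(1,1)$-knot \cite{Ber}. Baker showed that $K'$ can be chosen hyperbolic and of volume greater than $n$ \cite{Bak}. Any genus one Seifert surface for $J$ disjoint from $\Sigma_0$ can be isotoped to meet the product disk in one arc. Cutting along this arc gives an incompressible annulus in $E_{K'}$, which is boundary-parallel because $K'$ is hyperbolic. So the surface is parallel to $\Sigma_0$, and $\Sigma_0$ alone is a maximal family. Since $E_{K'}$ has no essential disks or annuli, the guts of $J$ are $S^3(A)\cong E_{K'}$.
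\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The Novikov ring $\Z((t))$ is a principal ideal domain and is flat over $\Z[t^{\pm1}]$. Let $q(K)$ be the least number of generators of
\[ H_1(\widetilde E_K;\Z)\otimes_{\Z[t^{\pm1}]}\Z((t)), \]
where $\widetilde E_K$ is the infinite cyclic cover. By the Novikov inequalities \cite{PRW}, a circle-valued Morse function on $E_K$ has at least $q(K)$ critical points of index $1$. In particular, $q(K)\leq h(K)$.

If $J\leq K$, then the Alexander module of $J$ injects into that of the concordance exterior, and the Alexander module of $K$ surjects onto it \cite{Gor,Gil}. Over a principal ideal domain, passing to a submodule or a quotient does not increase the least number of generators. Hence $q(J)\leq q(K)$.

Let $J$ be the sum of $h$ copies of $5_2$. Its module is $\big(\Z((t))/(2-3t+2t^2)\big)^h$, and $2-3t+2t^2$ is not a unit, so $q(J)=h$. Since $h(5_2)=1$ and the handle number is subadditive under connected sum, $h(J)=h$.

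Finally, suppose that $J\leq K$ and that the guts of $K$ consist of $k$ copies of $T$. Each copy has a diagram with one $\alpha$ curve and one $\beta$ curve. Regluing along product disks and annuli only glues Heegaard surfaces along their boundaries, and product pieces contribute no curves. So $E_K$ has a circle-valued Morse function with $k$ critical points of index $1$, and $k\geq q(K)\geq q(J)=h$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our results show that the guts of the predecessors of $K$ cannot be bounded in terms of the guts and genus of $K$. They say nothing about the number of predecessors of a single knot \cite[Question 1.1]{BS2}, since the successors in Theorem \ref{thm:unbounded} vary with $n$. In our examples, the complexity of the guts of $J$ has been moved into the map that glues $R_+$ to $R_-$, so any bound of this kind must involve that map too.

The construction also relies on a cancellation. The proof of Lemma \ref{lem:sfh} shows that the top knot Floer group of $K$ has Euler characteristic zero, so that $\deg\Delta_K<2g(K)$. Moreover, $g(J)<g(K)$; when the genera are equal, Zemke's theorem \cite{Zem} gives an injection of top knot Floer groups. We do not know whether a version of Question \ref{ques:guts} survives for knots with nonsingular Seifert matrices:

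\begin{question}
Suppose that $J\leq K$ and $\deg\Delta_K=2g(K)$. Must
\[ \dim\HFK(J,g(J))\leq\dim\HFK(K,g(K))\,? \]
\end{question}

Theorem \ref{thm:main} and Proposition \ref{prop:sharp} suggest that the handle number is the measure of nonfiberedness better suited to ribbon concordance:

\begin{question}
Does $J\leq K$ imply $h(J)\leq h(K)$?
\end{question}

The case $h(K)=0$ is the theorem of Silver and Kochloukova. A positive answer in general, together with Theorem \ref{thm:main}, would show for each $h\geq1$ that a knot has a successor whose guts are $h$ copies of $T$ if and only if its handle number is at most $h$.

\end{document}
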